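\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Ac}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\df}{def}

\begin{document}
\title{An Elementary Bound in the Finiteness Problem\\ for Automaton Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An invertible-reversible Mealy automaton with finite group generates, together with its dual, a finite group $Q$. We bound $|Q|$ by an elementary function of the size of the automaton and of the index of the Fitting subgroup of $Q$. Hence finiteness is decidable in elementary time when the output functions and the transition functions generate $p$-groups for one prime $p$. We also show that an arbitrary Mealy automaton is bireversible with finite group if and only if its own helix graphs are unions of cycles of bounded length.
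\end{abstract}

\section{Introduction}

Very small Mealy automata can generate complicated infinite groups, and it is hard to tell from an automaton how large its group is. The \emph{finiteness problem} of Grigorchuk, Nekrashevich and Sushchanski\u\i~\cite{gns} asks for an algorithm recognizing the automata whose (semi)group is finite.

Akhavi, Klimann, Lombardy, Mairesse and Picantin~\cite{aklmp} approached it through duality. Their $\mathfrak{md}$-reduction, which minimizes an automaton and its dual in turn, gives a sufficient condition. For invertible-reversible automata, or \emph{IR-automata}, they also found a characterization: the group is finite exactly when the helix graphs of an extended automaton consist of cycles of bounded length. It comes with no bound on the lengths or on the order in terms of the automaton.

Three other lines of work are relevant. First, the problem is undecidable for semigroups, by Gillibert~\cite{gil}. Second, Klimann~\cite{kli} solved it for IR-automata with two states or two letters. Third, bireversible automata correspond to lattices in products of trees~\cite{gm}, where finiteness becomes reducibility. In that setting there are criteria of Burger and Mozes~\cite{bm} and of Caprace~\cite{cap}, which assume primitive or $2$-transitive local actions.

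In this paper we make no assumption of primitivity or of small size. Our main result, Theorem~\ref{th:main}, concerns an IR-automaton with at most $n$ states and $n$ letters whose group is finite. If $Q$ is the group generated by the automaton and its dual together, and $q$ is the index of the largest nilpotent normal subgroup of $Q$, then
\[
|Q|\le \exp_c(n+q).
\]
Here $\exp_c$ is the $c$-fold exponential and \emph{the height $c$ is an absolute constant}. For $p$-automata, whose output functions and transition functions generate $p$-groups, one has $q=1$. The characterization of~\cite{aklmp} then becomes a decision procedure running in elementary time. We do not obtain such a procedure for all IR-automata.

Section~\ref{s:red} adds to the $\mathfrak{md}$-reduction one further move, and shows that for $p$-groups a move of elementary size is always available. Section~\ref{s:bound} converts such a reduction into a bound on the order, without paying one exponential for each move. Section~\ref{s:helix} removes from the helix criterion both the IR hypothesis and the extended automaton.

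\section{Preliminaries}

A quantity is \emph{elementary} in some parameters if it is bounded by $\exp_c$ of their sum, with $c$ absolute. Unmarked logarithms are in base $2$. We write $g^h=h^{-1}gh$. For subsets $K,X$ of a group, $K^X$ is the set of conjugates $k^x$ and $X^t$ is the set of products of $t$ elements of $X$. The largest normal subgroup inside a subgroup $G$ is $\core(G)$. The Frattini subgroup $\Phi(P)$ of a finite $p$-group is generated by commutators and $p$-th powers, and $\Phi^k$ is the $k$-th iterate of $\Phi$.

\subsection{Mealy automata and helix graphs}

A \emph{Mealy automaton} $\Ac=(A,\Sigma,\delta,\rho)$ has finite nonempty sets $A$ of states and $\Sigma$ of letters, and maps $\delta_i:A\to A$ and $\rho_x:\Sigma\to\Sigma$ for $i\in\Sigma$, $x\in A$. It is \emph{invertible} if all $\rho_x$ are bijective and \emph{reversible} if all $\delta_i$ are. Its \emph{dual} is $(\Sigma,A,\rho,\delta)$.

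Let $\Lambda$ be the monoid on $A\sqcup\Sigma$ with relations $xi=\rho_x(i)\delta_i(x)$. Each element is uniquely of the form $wu$ with $w\in\Sigma^*$, $u\in A^*$, and the formula
\[
uw=\rho_u(w)\,\delta_w(u)
\]
defines the production functions (so words of states are read from the right). The $\rho_u$ form the semigroup of $\Ac$, and the $\delta_w$ that of its dual. One is finite if and only if the other is~\cite{aklmp}. For invertible $\Ac$, the $\rho_u$ generate the group $\gen\Ac$.

The \emph{helix graph} $\cH_{l,m}$, for $l,m\ge1$, has nodes $A^l\times\Sigma^m$ and an arc $(u,w)\to(u',w')$ whenever $uw=w'u'$. An IR-automaton is \emph{bireversible} if and only if $\cH_{1,1}$ is a union of cycles~\cite{aklmp}.

\subsection{Frames}

\begin{definition}
A \emph{frame of degree $d$} is a finite group $Q$ with subgroups $G,H$ and symmetric subsets $1\in X\subseteq G$ and $1\in Y\subseteq H$, of size at most $d$, such that
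\[
Q=\gen{X,Y},\qquad XY=YX,\qquad HX=XH,\qquad GY=YG.
\]
Put $S=G\cap H$. The \emph{valency} is $|XH/H|+|YG/G|$. The frame is \emph{reduced} if $\core(G)=\core(H)=1$. It is a \emph{$p$-frame} if $Q$ is a $p$-group and $p\le d$.
\end{definition}

Thus $Q=\gen X\gen Y=GH$. The valency lies between $2$ and $2d$, and equals $2$ only if $G=H=Q$. Exchanging $(G,X)$ and $(H,Y)$ gives the \emph{dual} frame. Quotients of frames are frames.

\begin{lemma}\label{l:Q}
Let $\Ac$ be an IR-automaton with finite group. Identify $wu$ and $w'u'$ in $\Lambda$ when $\delta_w=\delta_{w'}$ and $\rho_u=\rho_{u'}$. The quotient is a finite group $Q(\Ac)=GH$, where $G\cong\gen\Ac$, $H$ is the group of the dual, and $G\cap H=1$. It is a frame for $X=\{1\}\cup A^{\pm1}$ and $Y=\{1\}\cup\Sigma^{\pm1}$.
\end{lemma}

\begin{proof}
Since $\rho_u(ww')=\rho_u(w)\rho_{\delta_w(u)}(w')$, the map $\rho_{\delta_w(u)}$ depends only on $\rho_u$ and $\delta_w$. So does $\delta_{\rho_u(w)}$, dually. Hence the identification is a congruence. The quotient is finite and generated by units. In it, $A\Sigma\subseteq\Sigma A$, and $A^{-1}\Sigma\subseteq\Sigma A^{-1}$ by invertibility. As $G\cap H=1$, counting shows that these are equalities. Together with their inverses they give $XY=YX$.
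\end{proof}

A normal subgroup $N$ \emph{folds} if $Q/N$ has smaller valency than $Q$. The idea of measuring normal subgroups by the valency of a quotient graph comes from the theory of locally compact groups, see~\cite{rw}. Put $J=\core(G)\core(H)$. Dividing by $J$ plays the role of minimization.

\begin{lemma}\label{l:fold}
Let $N$ be a normal subgroup of a frame.
\begin{enumerate}
\item[(a)] If $N$ does not fold, then $N\cap G$ and $N\cap H$ are normal. If moreover $N\supseteq J$, then $Q/N$ is reduced.
\item[(b)] The images of $G$ and $H$ in $Q/N$ meet in at most $|S||N|$ elements. They meet in the image of $S$ if $N\le G$, $N\le H$ or $N=J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $g\in N\cap G$ and $y\in Y$, the cosets $gyG$ and $yG$ lie in $YG/G$ and have the same image in $Q/GN$. So they are equal, and $g^y\in N\cap G$. The same argument applies to $N'=\core(GN)$, because $GN'=GN$. If $N\supseteq J$, it gives $N'=(N'\cap G)N=N$. Part (b) follows from $|G\cap H|=|G||H|/|Q|$ and the modular law.
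\end{proof}

\subsection{Constants and modules}

Fix $d$ and a prime $p\le d$. For integers $\xi\ge2^k$, put
\[
\kappa=p^{d^{d^{10}}},\qquad k=2d(2d+\kappa),\qquad
j(\xi)=\lceil p\log(\xi+1)\rceil^k,\qquad \xi^+=2^{\lceil\log\xi\rceil^{c_0k}},
\]
where $c_0$ is a sufficiently large absolute integer. Since $d,\kappa\le\log\xi$, a quantity whose logarithm is bounded by a fixed polynomial in $d,\kappa,\log\xi,j(\xi)$ is at most $\xi^+$. The $m$-th iterate of $\xi\mapsto\xi^+$ is
\[
\xi^{[m]}=2^{\lceil\log\xi\rceil^{(c_0k)^m}},
\]
which is elementary in $d$, $\xi$ \emph{and $m$}. This is why the height will not grow in our inductions.

Modules are finite right modules over $\Fp$. On subspaces we use the metric $\dist(U,W)=\dim(U+W)-\dim(U\cap W)$. It does not increase on intersecting with a subspace or on passing to a quotient. Part (c) below is a linear form of Wagner's theorem. Such a bound was conjectured in~\cite{kp} and proved in~\cite{pr}; we include a short proof.

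\begin{lemma}\label{l:mod}
Let $P$ be a finite $p$-group with $\Phi^k(P)=1$ and augmentation ideal $I$. Let $W$ be a subspace of a $P$-module $U$, and let $j=j(\xi)$.
\begin{enumerate}
\item[(a)] If $\dim U\le\xi+1$, then $UI^j=0$.
\item[(b)] Let $P=\gen C$ with $1\in C$. If $\sum_{g\in C^j}W^g$ has dimension at most $\xi$, it is $P$-invariant.
\item[(c)] If $\dist(W,W^g)\le\xi$ for all $g\in P$, then $\dist(W,W')\le\xi$ for some $P$-invariant $W'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) First let $P$ be elementary abelian with basis $(g_i)$. For $0\ne u\in U$, let $\mu$ be the largest monomial in the $g_i-1$, in graded lexicographic order, with $u\mu\neq0$. The vectors $u\nu$, for $\nu$ dividing $\mu$, are independent: multiply a relation by $\mu/\nu$, where $\nu$ is its smallest monomial. The exponents in $\mu$ are less than $p$, so $2^{\deg\mu/(p-1)}\le\xi+1$. Hence $U$ has a series of length at most $\lceil p\log(\xi+1)\rceil$ with trivial factors. In general, apply this to the augmentation series for $\Phi^{k-1}(P)$, which is $P$-invariant, and use induction on $k$.

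(b) Let $U'$ be the submodule generated by $W$. It has a quotient of dimension $\min(\dim U',\xi+1)$. By (a), the given sum maps onto this quotient. So the sum is $U'$.

(c) The function $f(U')=\sum_g\dist(U',W^g)$ satisfies $f(U_1+U_2)+f(U_1\cap U_2)\le f(U_1)+f(U_2)$. It therefore has a largest minimizer $W'$, which is invariant. Then $|P|\dist(W',W)=f(W')\le f(W)\le|P|\xi$.
\end{proof}

\section{Reduction of frames}\label{s:red}

All frames in this section are $p$-frames of degree $d$. We show that a nontrivial reduced frame has a small normal subgroup which folds. It is found inside an abelian normal subgroup, whose existence we prove first.

\subsection{An abelian normal subgroup}

For $K\le Q$, let $\lambda(K)$ be the permutation group induced by $K\cap G$ on $YG/G$. Its order is less than $p^d$, so a chain of such groups has fewer than $d$ strict inclusions. If $K'\le K$ and $\lambda(K')=\lambda(K)$, then
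\begin{equation}\label{e:split}
\text{each element of $K\cap G$ is $g_1g_2$, with $g_1\in K'\cap G$, $g_2\in K$, $g_2^Y\subseteq G$.}
\end{equation}
When $K$ and $K'$ are normal, it follows that $(K\cap G)K'$ is normal.

\begin{lemma}\label{l:series}
If $\core(G)=1$, there are normal subgroups $N_0\ge\dots\ge N_d=1$ with $G\le N_0$ and $\Phi(N_i\cap G)\le N_{i+1}$. In particular $\Phi^d(G)=1$.
\end{lemma}

\begin{proof}
Let $N_0$ be the normal closure of $G$, and $N_{i+1}$ that of $\Phi(N_i)\cap G$. For some $i<d$ we have $\lambda(N_{i+1})=\lambda(N_i)$. Then $(N_i\cap G)N_{i+1}$ is normal, hence equal to $N_i$. As $N_{i+1}\le\Phi(N_i)$, we get $N_i\le G$, so $N_i=1$.
\end{proof}

Call an elementary abelian subgroup $K$ \emph{regular} if each of its elements is $g_1g_2$ with $g_1^X\subseteq K$ and $g_2^Y\subseteq K$. Let $K_X$ and $K_Y$ be the subgroups generated by $K^{\gen X}$ and $K^{\gen Y}$.

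\begin{lemma}\label{l:reg}
If $K$ is regular, then the set $K^XK_Y$ is invariant under conjugation by $Y$, and $(K_Y)^X\subseteq\gen{K^X,K_Y}$. The normal closure of $K$ is $\gen{K_X,K_Y}$.
\end{lemma}

\begin{proof}
If $xy=y'x'$, then $(g_1g_2)^{xy}=g_2^{y'x'}g_1^{xy}\in K^XK^Y$. This gives the first claim. The second follows because $\gen YX=X\gen Y$. The third follows from the second and its dual.
\end{proof}

\begin{lemma}\label{l:ab}
A reduced frame with $|S|\ge\kappa$ has an elementary abelian normal subgroup $V\ne1$ with $V=(V\cap G)(V\cap H)$.
\end{lemma}

\begin{proof}
Let $G_s$ be the kernel of $G$ on $Y^sG/G$. Then $[G:G_s]<p^{d^s}$, $G_{s+1}^Y\subseteq G_s$ and $\bigcap G_s=1$. The \emph{depth} of $g\in G\setminus\{1\}$ is the largest $s$ with $g\in G_s$. If it is $s\ge1$, then $g^y$ has depth $s-1$ for some $y\in Y$.

Put $e=d^8+d$ and take the $N_i$ of Lemma~\ref{l:series}. Since $de\le d^{10}$, we have $N_0\cap S\cap G_{de}\ne1$. So there are $i$ and $r=(d-i-1)e$ with
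\[
N_i\cap S\cap G_{r+e}\ne1,\qquad N_{i+1}\cap S\cap G_r=1.
\]
We claim that
\begin{equation}\label{e:deep}
N_{i+1}\cap X^8H\cap G_{r+d^8}=\{1\}.
\end{equation}
Otherwise the set $N_{i+1}\cap X^8H$, being invariant under conjugation by $H$, contains elements of each depth $r,\dots,r+d^8$. Two of them, $g$ and $g'$, lie in the same left coset of $H$. Then $1\neq g^{-1}g'\in N_{i+1}\cap S\cap G_r$, a contradiction.

Put $K_s=N_i\cap S\cap G_s$. Choose $s$ with $r+d^8\le s<r+e$ such that $K_s$ and $K_{s+1}$ induce the same group on $XH/H$, and set $K=K_s\ne1$. The set $K^Y$ lies in $K_{s-1}$, which is elementary abelian because $\Phi(K_{s-1})\le N_{i+1}\cap S\cap G_r$. The set $K^X$ lies in $N_i\cap G_s\cap X^2H$, so its elements commute by~\eqref{e:deep}. Each element of $K$ is $g_1g_2$ with $g_2\in K_{s+1}$ and $g_1$ acting trivially on $XH/H$. Hence $K$ is regular.

Let $z\in K^X$, $w\in\gen Y$ and $g\in K$. By Lemma~\ref{l:reg}, $z^{w^{-1}}=z'u$ with $z'\in K^X$ and $u\in K_Y$, so
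\[
(g^w)^z=(g^{z'u})^w=(g^w)^{u^w}.
\]
Thus $z$ normalizes $K_Y$ and centralizes $K_Y/\Phi(K_Y)$. Consequently $P=\gen{K^X,K_Y}$ satisfies $\Phi(P)=\Phi(K_Y)$. Since $(K_Y)^X\subseteq P$, this subgroup is normalized by $X$ as well as by $Y$. It lies in $H$, so it is trivial and $K$ commutes with $K_Y$. Dually, $K$ commutes with $K_X\le G$. So $K$ is central in its normal closure $V$, which is therefore elementary abelian and equal to $K_XK_Y$.
\end{proof}

\subsection{Folding with short words}

A small folding subgroup may consist of very long words. The next lemma reproduces its effect with few short words.

\begin{lemma}\label{l:short}
Let $\Phi^k(Q)=1$ and $|S|\le p^\xi$. Let $F\supseteq J$ be normal, with
\[
|F/J|\le p^\xi,\qquad|\Phi(F/J)|\le\kappa,\qquad|YGF/GF|<|YG/G|.
\]
Then there are normal subgroups $N_1\le N_2\le\core(H)$ and a subgroup $E\supseteq GN_2$ such that:
\begin{enumerate}
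\item[(a)] each of $N_1$ in $Q$ and $N_2/N_1$ in $Q/N_1$ is the normal closure of a subgroup normalized by $G$ and generated by at most $\xi^+$ elements of $Y^{\xi^+}G$;
\item[(b)] $E\subseteq Y^{\xi^+}GN_2$ and $[E:GN_2]\le p^{\xi^+}$;
\item[(c)] $EY=YE$ and $|YE/E|<|YG/G|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Bars denote images modulo $J$. The sets $D_s=\bar F\cap\bar Y^s\bar G$ are symmetric and invariant under conjugation by $G$. They satisfy $D_s^Y\subseteq D_{s+2}$ and $D_sD_{s'}\subseteq D_{s+s'}$. Choose $y_1,y_2\in Y$ with $y_1^{-1}y_2\in FG\setminus G$. This relation survives if we shrink $\bar F$ to the normal closure of $D_2$, as we now do. By Lemma~\ref{l:mod}(b) for $\gen Y$ acting on $\bar F/\Phi(\bar F)$, we have
\[
\bar F=\gen{D_t},\qquad t=2j(\xi)+2.
\]
The group $\Phi(\bar F)$ is generated by the commutators and $p$-th powers of elements of $D_t$, conjugated by words of length at most $\log\kappa$ in $D_t$. Its order is at most $\kappa$, so it lies in $D_{t\kappa^2}$. Hence $D=D_{t+2}\Phi(\bar F)$ lies in $D_u$, where $u=(t+2)(\kappa^2+1)$. The set $D$ is closed under conjugation by $\bar F$.

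Put $\ell=(p+5)u$ and $L=\core(H)$. Let $N_1$ be the normal closure of $\gen{L\cap Y^\ell G}$. The latter subgroup is normalized by $G$. It is generated by $L\cap G\le S$ and one element from each of at most $d^\ell$ cosets of $G$, so it satisfies (a). From now on we work modulo $N_1$, with the same letters for the images. Then $L\cap Y^\ell G=\{1\}$.

Make $Q/G$ a graph by joining $gG$ to $gyG$ for $y\in Y$, and likewise $\bar Q/\bar G=Q/LG$. Paths lift along the projection, and distinct vertices at distance at most $\ell$ have distinct images. Let $\Omega=FG/G$. For $z\in D$ and $f\in\bar F$, the vertex $zf\bar G=fz^f\bar G$ is within distance $u$ of $f\bar G$. So for $\omega\in\Omega$ there is a unique vertex $\tilde z(\omega)$ above $z\bar\omega$ within distance $u$ of $\omega$.

Every relation of length at most $p+5$ among elements of $D$ holds for these lifts. They therefore generate a permutation group of $\Omega$ in which the lifts of $\Phi(\bar F)$ form a normal subgroup with elementary abelian quotient. The set $D_{t+2}$ is a union of at most $d^{t+2}$ cosets of the group $D_0$, so this quotient has rank at most $m=\xi+d^{t+2}$.

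Put $E_s=\gen{FG\cap Y^sG}$. Each vertex of $E_{t+2}/G$ is reached from $G$ by jumps of length at most $t+2$ inside $\Omega$. A jump projecting to $f\bar G\mapsto fz\bar G$, with $z\in D_{t+2}$, is performed by the lift of $fzf^{-1}$. Hence
\[
[E_{t+2}:G]\le\kappa p^m,\qquad E_{t+2}\subseteq Y^{u(pm+1)}G.
\]
The group $L\cap E_{t+2}$ is normalized by $G$ and meets it trivially, so its order is at most $\kappa p^m$. Let $N_2$ be its normal closure and $E=E_{t+2}N_2$. Then (a) and (b) hold.

Since $\bar F=\gen{D_t}$, we have $E_tL=FG$, and so $E=E_tN_2$. For $e\in FG\cap Y^tG$ and $y\in Y$, we can write $ey=y'e'$ with $y'\in Y$ and $e'\in FG\cap Y^{t+2}G$. Thus $EY=YE$. Finally $y_1E=y_2E$, which gives (c).
\end{proof}

\subsection{Making short words act trivially}

Let $V$ be an elementary abelian normal subgroup, viewed as a $Q$-module. Put $W_G=V\cap G$ and $W_H=V\cap H$. Define the \emph{norm} of $g\in Q$ and the \emph{defect} of a subspace $U$ by
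\[
\|g\|=\dist(W_G,W_G^g)+\dist(W_H,W_H^g),\qquad
\df U=\dim \frac{U}{(U\cap G)+(U\cap H)}.
\]
The norm is subadditive, and at most $2d$ on $X\cup Y$. The vectors of $W_G$ that $g$ keeps in $W_G$ have codimension at most $\dist(W_G,W_G^g)$, and similarly for $W_H$. Hence
\begin{equation}\label{e:def}
\df(U+U')\le\df U+\df U',\quad \df U^g\le\df U+\|g\|,\quad \df\,[V,g]\le\df V+\|g\|.
\end{equation}
A \emph{section} of $(Q,V)$ is a pair $(Q/T,V'/T)$, where $T\le V'\le V$ are submodules. Neither term of the norm increases in a section.

Call $(Q,V)$ \emph{$R$-stiff} if $Q$ is reduced, $W_G+W_H\ne0$, and no submodule of $V$ of dimension at most $R$ folds. Such submodules meet $G$ and $H$ trivially by Lemma~\ref{l:fold}. Since $Q$ is a $p$-group, every larger submodule contains one of dimension $R$. So for every submodule $U$,
\begin{equation}\label{e:stiff}
\dim U/(U\cap G)<R\ \Longrightarrow\ U\cap G=0,
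\end{equation}
and dually. Applying both statements to $V$ gives
\begin{equation}\label{e:large}
\dim W_G,\ \dim W_H\ \ge\ R-\df V.
\end{equation}

\begin{lemma}\label{l:step}
Let $(Q,V)$ be $R$-stiff, with $\Phi^k(Q)=1$, $\df V\le\xi$ and $R>2\xi^+$. Let $P$ be a quotient of $Q$ through which it acts on $V$. Let $G'\le P$ contain the image of $G$, with $\dist(W_G,W_G^g)\le\xi$ for all $g\in G'$. Let $M_0\le\core(G')$ be normalized by $H$ and generated by at most $\xi$ elements of norm at most $\xi$. Then $M_0$ acts trivially on some $(R-\xi^+)$-stiff section of defect at most $\xi^+$.
\end{lemma}

\begin{proof}
Let $M\le G'$ be the normal closure of $M_0$, with augmentation ideal $I$, and put $j=j(\xi)$. The subspaces
\[
U_t=\sum_{g\in X^t}[V,M_0]^g\subseteq VI
\]
are $H$-invariant, and $U_t^X\subseteq U_{t+1}$. By~\eqref{e:def},
\begin{equation}\label{e:growth}
\df U_t\le d^t\bigl(\xi(\df V+\xi)+2dt\bigr).
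\end{equation}

\emph{Case 1: $U_j\cap G\ne0$.} Choose $t$ with $j<t\le j+d$ and $\lambda(U_{t-1})=\lambda(U_t)$. By~\eqref{e:split}, $K=U_t\cap G$ is regular, so it generates the nonzero submodule $V_1=K_X+K_Y\subseteq VI$. Here $K_X\subseteq G$ and $K\subseteq K_Y\subseteq U_t$. The modular law gives $\df V_1\le\df K_Y\le\df U_t$. Replace $V$ by $V_1$ and start again, with the same $\xi$ and $j$.

This case occurs at most $dj$ times. Otherwise we obtain $V_1\supseteq\dots\supseteq V_{dj+1}$, and $\lambda(V_i)=\lambda(V_{i+j})$ for some $i$. As $V_i$ is generated by $W=V_i\cap G$, the remark after~\eqref{e:split} gives
\[
V_i=W+V_{i+j}=W+V_iI^j.
\]
By Lemma~\ref{l:mod}(c), some $M$-invariant $W'\subseteq V_i$ has $\dist(W,W')\le\xi$. Then $\dim V_i/(W'+V_iI^j)\le\xi$. By Lemma~\ref{l:mod}(a), the $M$-module $V_i/W'$ has no quotient of dimension $\xi+1$, so its dimension is at most $\xi$. Thus $\dim V_i/W\le2\xi$, contradicting~\eqref{e:stiff}.

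We therefore reach the next case. By at most $dj+1$ applications of~\eqref{e:growth}, both $\df U_j$ and $\df V+\xi$ are then at most $\xi^+$.

\emph{Case 2: $U_j\cap G=0$.} Take a $G'$-invariant $W'\subseteq V$ with $\dist(W_G,W')\le\xi$. The space $T_0=\sum_{g\in X^j}[W',M_0]^g$ lies in $W'\cap U_j$, so it has dimension at most $\xi$. By Lemma~\ref{l:mod}(b) it is $\gen X$-invariant. As $Q=\gen XH$, the submodule $T$ that it generates lies in $U_j$. Hence $\dim T/(T\cap H)\le\df U_j$, and the dual of~\eqref{e:stiff} gives $\dim T\le\xi^+$.

The conjugates of $M_0$ under $\gen X$ generate $M$, so $[W',M]\subseteq T$. Let $V'/T$ be the space of $M$-fixed vectors in $V/T$. Then $V'$ contains $W_G\cap W'$, which has codimension at most $\xi$ in $W_G$. This space is nonzero by~\eqref{e:large} and meets $T$ trivially. The modular law gives $\df(V'/T)\le\df V+\xi$. Finally $Q/T$ is reduced by Lemma~\ref{l:fold}, so $(Q/T,V'/T)$ is the required section.
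\end{proof}

\subsection{A small fold is always available}

\begin{proposition}\label{p:fold}
A nontrivial reduced frame of valency $v$ with $|S|\le p^\xi$ has a folding normal subgroup $F$ with
\[
|\Phi(F)|\le\kappa,\qquad \log_p|F|\le\xi^{[(20d)^v]}.
\]
\end{proposition}

The proposition defines the \emph{reduction} of a frame. In each round, divide by $J$. If $J$ did not fold and the quotient is nontrivial, the quotient is reduced, and we divide it by $F$. Every round but the last lowers the valency, so the trivial group is reached in fewer than $2d$ rounds.

\begin{proof}
We use induction on $v$, and put $m=(20d)^{v-1}$. If $|Q|\le\kappa$, take $F=Q$. Otherwise let $Z$ be a normal subgroup of order $\kappa$. If it folds, take $F=Z$. If not, it meets $G$ and $H$ trivially, $Q/Z$ is reduced, and the images of $G$ and $H$ meet in $\kappa|S|$ elements. Replace $Q$ by $Q/Z$ and take $V$ from Lemma~\ref{l:ab}. Put
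\[
\eta_*=\xi^{[2d(m+4)+1]},\qquad R=\eta_*^+\ge(4d+3)\eta_*.
\]
If a submodule of $V$ of dimension at most $R$ folds, its preimage is a suitable $F$. So suppose that $(Q,V)$ is $R$-stiff.

The subgroup $V$ folds by Lemma~\ref{l:fold}(a), so by induction $Q/V$ has a reduction. The cores occurring in it are subquotients of $G$ or $H$, hence are killed by $\Phi^d$ (Lemma~\ref{l:series}). The groups $F$ are killed by $\Phi^\kappa$. It follows that $\Phi^k(Q)=1$.

A \emph{stage of size $\eta$} consists of a stiff section of $(Q,V)$ of defect at most $\eta$, together with a frame $(P,G',H')$ of valency less than $v$, such that:
\begin{itemize}
\item $P$ is a quotient of $Q/V$ through which $Q$ acts on the section, and its generating sets are the images of $X$ and $Y$;
\item $G'$ and $H'$ contain the images of $G$ and $H$, and $|G'\cap H'|\le p^\eta$;
\item in the section, $\dist(W_G,W_G^g)\le\eta$ for $g\in G'$ and $\dist(W_H,W_H^h)\le\eta$ for $h\in H'$.
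\end{itemize}
Since $V=W_G+W_H$, we have $GV\cap HV=SV$. So $(Q,V)$ and the frame $Q/V$ form a stage of size $\xi^+$.

Consider a stage of size $\eta$ and valency greater than $2$, and put $\zeta=\eta^{[m]}$. Let $J'$ be the product of the two cores of $P$. Either $J'$ folds, or the induction hypothesis applies to $P/J'$. In both cases, up to duality, the hypotheses of Lemma~\ref{l:short} hold for $P$ with parameter $\zeta$. We obtain $N_1$, $N_2$ and $E$.

The generators in Lemma~\ref{l:short}(a) lie in $H'\cap Y^{\zeta^+}G'$, so their norm is at most $2\eta+2d\zeta^+\le\zeta^{[2]}$. Apply the dual of Lemma~\ref{l:step} twice, first in $P$ and then in $P/N_1$. This yields a section of defect at most $\zeta^{[4]}$ on which $N_2$ acts trivially. By Lemma~\ref{l:short}(b) and (c), this section and $(P/N_2,E/N_2,H'/N_2)$ form a stage of size $\eta^{[m+4]}$ and of smaller valency.

After fewer than $2d$ steps the valency is $2$. All sizes are at most $\eta_*$. Each of the fewer than $4d$ uses of Lemma~\ref{l:step} lowers the stiffness by at most $\eta_*$, so it stays at least $3\eta_*$ and every use is legitimate.

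In the last stage $G'=P$. By Lemma~\ref{l:mod}(c), some submodule $W'$ has $\dist(W_G,W')\le\eta_*$. Then~\eqref{e:stiff} gives $W'\cap W_G=0$, so $\dim W_G\le\eta_*$. This contradicts~\eqref{e:large}.
\end{proof}

\section{The order bound and finiteness}\label{s:bound}

We now run the reduction backwards, keeping track of the degrees of polynomials instead of the orders of groups.

\subsection{Diagrams of bounded degree}

A function of $(x_1,\dots,x_l)\in X\times\dots\times X$, with values in a finite set, has \emph{degree at most $c$} if the indicator of each fibre is an $\Fp$-linear combination of functions of at most $c$ of the variables. Any function of $r$ such functions has degree at most $rc$. The next lemma is a variant of the fact that programs over $p$-groups compute polynomials of bounded degree, see~\cite{bst}.

\begin{lemma}\label{l:transport}
Let a finite $p$-group $P$ act on a set with a subset $\Omega$ of size at most $r$. Let $\omega_0$ and $g_1,g_2,\dots$ be functions of degree at most $c$, with values in $\Omega$ and in $P$ respectively. If every $\omega_i=\omega_0g_1\cdots g_i$ takes its values in $\Omega$, then every $\omega_i$ has degree at most $(2p)^rc$.
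\end{lemma}

\begin{proof}
Take a central series $P=P_0>P_1>\dots>1$ with factors of order $p$. The $P_0$-orbit of $\omega_i$ is that of $\omega_0$. Suppose that the $P_s$-orbit of each $\omega_i$ has degree at most $c'\ge c$. A generator of $P_s/P_{s+1}$ permutes cyclically the one or $p$ orbits of $P_{s+1}$ inside each $P_s$-orbit. Use it to number them by elements of $\Fp$. Since it is central modulo $P_{s+1}$, the number $t_i$ attached to $\omega_i$ satisfies
\[
t_i=t_0+\sum_{a\le i}f(\omega_{a-1}P_s,\,g_a)
\]
for a fixed function $f$. The indicator of $t_i=t$ is $1-(t_i-t)^{p-1}$, so the $P_{s+1}$-orbit of $\omega_i$ has degree at most $2pc'$. If $P_s$ and $P_{s+1}$ induce the same partition of $\Omega$, the degree does not increase at all. They induce different partitions for fewer than $r$ values of $s$.
\end{proof}

\begin{proposition}\label{p:core}
In a $p$-frame of degree $d$ with $S=1$, the index $[G:\core(G)]$ is elementary in $d$.
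\end{proposition}

\begin{proof}
Split the reduction into at most $8d$ moves of two kinds: dividing by a normal subgroup contained in $G$ or in $H$, and enlarging $G$ to $GF$. (After the enlargement, dividing by $F$ is of the first kind.) By Proposition~\ref{p:fold} and Lemma~\ref{l:fold}(b), all the frames that occur have $|S|\le s$, with $s$ elementary in $d$.

Fix $y_1,\dots,y_m\in Y$, and let $x_1,\dots,x_l\in X$ be variables. A \emph{diagram} in one of these frames is a family of functions
\[
\gamma_{ab}\in x_1\cdots x_aH\,\cap\, y_1\cdots y_bG,\qquad
\gamma_{a0}=x_1\cdots x_a,\quad\gamma_{0b}=y_1\cdots y_b.
\]
Its \emph{labels} are $\alpha_{ab}=\gamma_{a-1,b}^{-1}\gamma_{ab}\in XS$ and $\beta_{ab}=\gamma_{a,b-1}^{-1}\gamma_{ab}\in YS$. We construct diagrams whose labels have degree elementary in $d$, independently of $l$, $m$ and the $y_b$. This is clear for the trivial frame. Suppose that we have a diagram of degree at most $c\ge1$ after some move.

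Suppose the move divides by $N\le G$. By Lemma~\ref{l:fold}(b), we can lift the labels $\beta_{ab}$ with $a\ge1$ to $YS$ by a fixed map. Put $\beta_{0b}=y_b$ and $\gamma_{ab}=x_1\cdots x_a\beta_{a1}\cdots\beta_{ab}$. This is a diagram because $N\le G$, and
\[
\alpha_{a0}=x_a,\qquad\alpha_{ab}=\beta_{a-1,b}^{-1}\,\alpha_{a,b-1}\,\beta_{ab}.
\]
Lemma~\ref{l:transport}, for $Q\times Q$ acting on $Q$ and $\Omega=XS$, bounds the degree by $2(2p)^{ds}c$. The case $N\le H$ is symmetric.

Suppose the move enlarges $G$ to $G'$, and let $\gamma'$ be the given diagram. The coset $G\alpha'_{1b}\cdots\alpha'_{ab}$ has degree at most $(2p)^sc$ by Lemma~\ref{l:transport}. As a fixed function of this coset, choose $\sigma_{ab}\in G'\cap H$ carrying it to $G$ by right multiplication, with $\sigma_{ab}=1$ for the coset $G$. Then $\gamma_{ab}=\gamma'_{ab}\sigma_{ab}$ is a diagram for $G$, with labels of degree at most $3(2p)^sc$.

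So the original frame has diagrams of some elementary degree $c$. There $S=1$ and $G=\gen X$, and $\beta_{lb}$ is a function $\beta_b(g)$ of $g=x_1\cdots x_l$ alone. Extend the indicator $\phi_b$ of $\beta_b(g)=y_b$ linearly to $\Fp G$. For $l>c$ it vanishes on $(x_1-1)\cdots(x_l-1)$, since this is an $l$-fold difference of a function of degree at most $c$. Hence it vanishes on $I^{c+1}$, where $I$ is the augmentation ideal.

If $g-1\in I^{c+1}$, then $\phi_b(g)=\phi_b(1)=1$ for all $b$, so $g$ fixes $y_1\cdots y_mG$. The word being arbitrary, $g\in\core(G)$. Therefore
\[
[G:\core(G)]\le|\Fp G/I^{c+1}|\le p^{d^c}.\qedhere
\]
\end{proof}

\subsection{An effective condition for finiteness}

\begin{theorem}\label{th:main}
There is an absolute constant $c$ with the following property. Let $\Ac$ be an IR-automaton with at most $n$ states and at most $n$ letters, generating a finite group. Let $q$ be the index of the Fitting subgroup of $Q(\Ac)$. Then
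\[
|\gen\Ac|\le|Q(\Ac)|\le\exp_c(n+q).
\]
\end{theorem}

\begin{proof}
Here \emph{bounded} means elementary in $n$ and $q$. Use the frame of Lemma~\ref{l:Q}, with $d=2n+1$. The groups $G$ and $H$ act faithfully on rooted trees of branching at most $n$, so every prime $p$ dividing $|Q|$ is at most $n$.

Fix such a $p$. Write the Fitting subgroup as $O_p\times O$, with $O_p$ its Sylow $p$-subgroup, and let bars denote images modulo $O$. There are Sylow $p$-subgroups $G_p$ of $\bar G$ and $H_p$ of $\bar H$ such that $P=G_pH_p$ is a Sylow subgroup of $\bar Q$~\cite[\S1.3]{afg}. All three have index at most $q$. The order $|\bar G||\bar H|/|\bar Q|$ of $\bar G\cap\bar H$ is prime to $p$. Hence the symmetric sets
\[
X'=G_p\cap\bar X^{2q}\bar H,\qquad Y'=H_p\cap\bar Y^{2q}\bar G
\]
have size at most $d^{2q}$. By Schreier's lemma they generate $G_p$ and $H_p$. Write an element of $X'Y'$ as $hg$ with $h\in H_p$ and $g\in G_p$. It lies in $\bar H\bar X^{2q}\cap\bar Y^{2q}\bar G$, so $g\in X'$ and $h\in Y'$. Thus $P$ is a $p$-frame of degree $d^{2q}$ with $G_p\cap H_p=1$.

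By Proposition~\ref{p:core}, the core of $G_p$ in $P$ has bounded index in $\bar G$. It has at most $q$ conjugates in $\bar Q$. They are obtained with words $z$ of length at most $q$, for which $[\bar G:\bar G\cap\bar G^z]\le d^q$. So $\core(\bar G)$ has bounded index in $\bar G$.

Let $L_p$ be the normal subgroup of those elements of $O_p$ that map into $\core(\bar G)$. For $z\in L_p$, some $zo$ with $o\in O$ lies in $G$, and $z$ is a power of $zo$. So $L_p\le\core(G)$. Moreover $L_p$ has bounded index in a Sylow $p$-subgroup of $G$. Taking all $p\le n$, we find that $[G:\core(G)]$ is bounded. Dually, so is $r=[H:\core(H)]$.

For $g\in G$, the state reached after reading a word $w$ is determined by the coset $Hgw$, which takes at most $r$ values. So $g$ is a production function of an automaton over $\Sigma$ with $r$ states, and $|G|\le(nr)^{nr}$. The dual argument bounds $|H|$.
\end{proof}

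Call an IR-automaton a \emph{$p$-automaton} if the permutations $\rho_x$ of $\Sigma$ generate a $p$-group, and so do the permutations $\delta_i$ of $A$. The effective criteria of~\cite{aklmp} do not settle this class. The self-dual automaton given there for $D_4$ is a $2$-automaton with finite group which is $\mathfrak{md}$-reduced. For odd $p$, the rules $\rho_x(i)=i+x$ and $\delta_i(x)=x-i$ over $\Fp$ define a bireversible $p$-automaton with infinite group: state $0$ multiplies power series by $(1-2t)/(1-t)$.

\begin{corollary}\label{c:dec}
A $p$-automaton with at most $n$ states and $n$ letters generates either an infinite group or a group of order at most $\exp_c(n+1)$. Finiteness is decidable for $p$-automata in elementary time, uniformly in $p$.
\end{corollary}

\begin{proof}
If $G$ and $H$ are finite, they embed in iterated wreath products of $p$-groups. Then $Q(\Ac)$ is a $p$-group and $q=1$. With $B=\exp_c(n+1)$, the group is therefore infinite exactly when the words of length at most $B$ define more than $B$ functions. This is tested by minimizing the union of the powers of $\Ac$ of exponent at most $B$.
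\end{proof}

\section{Helix graphs and finiteness}\label{s:helix}

We finally return to arbitrary Mealy automata. The last step of the next proof, which appeals to Zelmanov's theorem, follows~\cite{aklmp}.

\begin{theorem}\label{th:helix}
For any Mealy automaton $\Ac$, the following are equivalent.
\begin{enumerate}
\item[(i)] The helix graphs of $\Ac$ are unions of cycles of uniformly bounded length.
\item[(ii)] $\Ac$ is bireversible and generates a finite group.
\end{enumerate}
In that case every cycle length divides the exponent of $Q(\Ac)$.
\end{theorem}

\begin{proof}
Along a path $(u_1,w_1)\to(u_2,w_2)\to\cdots$ of a helix graph, induction on $N$ gives
\begin{align}
u_N\cdots u_1\,w_1&=w_{N+1}\,u_{N+1}\cdots u_2,\label{e:h1}\\
u_1\,w_1\cdots w_N&=w_2\cdots w_{N+1}\,u_{N+1},\label{e:h2}\\
(w_1u_1)^N&=w_1\cdots w_N\,u_N\cdots u_1.\label{e:h3}
\end{align}
Assume (ii), and let $N$ be the exponent of $Q(\Ac)$. By~\eqref{e:h3}, both $u_N\cdots u_1$ and $w_1\cdots w_N$ act trivially. So~\eqref{e:h1} and~\eqref{e:h2} give $(u_{N+1},w_{N+1})=(u_1,w_1)$.

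Assume (i), and let $N$ be a common multiple of the cycle lengths. Let the letters act partially on $A^N$, with $u\cdot i=u'$ when $ui=iu'$. These partial maps are injective, because $\cH_{N,1}$ is a union of cycles. Call $u$ \emph{complete} if $u\cdot w$ is defined for every word $w$. Each letter permutes the complete words, and so never sends an incomplete word to a complete one. Treating the incomplete words one after another, we find a nonempty word $w$ undefined on all of them.

Let $x\in A$. By~\eqref{e:h1}, the cycle through $(x,w)$ provides $u\in A^N$ ending in $x$ such that $u\cdot w$ is defined. Then $u$ is complete, so it is in the image of every letter $i$. Hence $x\in\delta_i(A)$, and $\Ac$ is reversible. Condition (i) is self-dual, so $\Ac$ is also invertible, and therefore bireversible.

Given nonempty words $u$ and $w$, choose a power $w'$ of $w$ with $\delta_{w'}(u^N)=u^N$. The nodes $(u,\rho_u^a(w'))$, for $0\le a\le N$, are consecutive in a helix graph. So $\rho_u^N$ fixes $w'$, and hence its prefix $w$. Thus the $\rho_u$ form a group of exponent dividing $N$. It is finitely generated and residually finite, so it is finite by the solution of the restricted Burnside problem~\cite{zel}.
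\end{proof}

\section{Conclusion}

The helix criterion needs no hypothesis on the automaton. For $p$-automata it can be decided in elementary time, and both the cycle lengths and the order of a finite group have elementary bounds. For a general IR-automaton our bound depends on the index of the Fitting subgroup, and we have not determined whether finiteness is decidable in elementary time. A natural route is an analogue of Proposition~\ref{p:fold} for arbitrary frames, bounding only $[GF:G]$ or $[HF:H]$. Our proof does not reach this, since it uses throughout that a large module for a $p$-group has submodules and quotients of every smaller dimension.

\begin{thebibliography}{99}
\bibitem{aklmp} A. Akhavi, I. Klimann, S. Lombardy, J. Mairesse, M. Picantin, On the finiteness problem for automaton (semi)groups, \emph{Internat. J. Algebra Comput.} 22 (2012); arXiv:1105.4725.
\bibitem{afg} B. Amberg, S. Franciosi, F. de Giovanni, \emph{Products of Groups}, Oxford University Press, 1992.
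\bibitem{bst} D. A. M. Barrington, H. Straubing, D. Th\'erien, Non-uniform automata over groups, \emph{Inform. and Comput.} 89 (1990).
\bibitem{bm} M. Burger, S. Mozes, Lattices in product of trees, \emph{Publ. Math. IH\'ES} 92 (2000).
\bibitem{cap} P.-E. Caprace, A radius 1 irreducibility criterion for lattices in products of trees, arXiv:1808.07657.
\bibitem{gil} P. Gillibert, The finiteness problem for automaton semigroups is undecidable, \emph{Internat. J. Algebra Comput.} 24 (2014).
\bibitem{gm} Y. Glasner, S. Mozes, Automata and square complexes, \emph{Geom. Dedicata} 111 (2005).
\bibitem{gns} R. I. Grigorchuk, V. V. Nekrashevich, V. I. Sushchanski\u\i, Automata, dynamical systems, and groups, \emph{Proc. Steklov Inst. Math.} 231 (2000).
\bibitem{kp} D. Kazhdan, A. Polishchuk, Almost invariant subspaces and operators, arXiv:2107.08085.
\bibitem{kli} I. Klimann, The finiteness of a group generated by a 2-letter invertible-reversible Mealy automaton is decidable, \emph{STACS 2013}; arXiv:1208.6324.
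\bibitem{pr} A. Polishchuk, J. Ryan, Almost invariant elements in modular lattices and subspaces, arXiv:2612.00906.
\bibitem{rw} C. D. Reid, P. R. Wesolek, The essentially chief series of a compactly generated locally compact group, \emph{Math. Ann.} 370 (2018).
\bibitem{zel} E. I. Zelmanov, Solution of the restricted Burnside problem for groups of odd exponent, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 54 (1990); Solution of the restricted Burnside problem for 2-groups, \emph{Mat. Sb.} 182 (1991).
\end{thebibliography}
\end{document}
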